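Claude

*Autonomous unpublished manuscript*

Algebraic geometry / *Géométrie algébrique.*

# Pencils of curves and Mestre's rank bounds for a fixed modular invariant

**Abstract.** Mestre constructed non-constant elliptic curves over $\mathbf Q(t)$ of rank $\ge2$ with any prescribed rational invariant, of rank $\ge4$ with invariant $1728$, and of rank $\ge6$ with invariant $0$. We give a short proof of these results that can be checked by hand. The last two come from a single equation, $y^n=f(x)+t^ng(x)$, and the independence of the points follows from unique factorization of polynomials.

### Pinceaux de courbes et minorations du rang à invariant fixé

**Résumé.** On retrouve, sans calcul de hauteurs, les minorations du rang obtenues par Mestre. Une même équation, $y^n=f(x)+t^ng(x)$, traite les invariants $1728$ et $0$.

---

Throughout, $k$ is a field of characteristic zero and $K$ is its algebraic closure. We call an elliptic curve over $k(t)$ *constant* if it is $k(t)$-isomorphic to a curve defined over $k$. The following results are due to Mestre [5].

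**Theorem 1.** *Every $j\in k$ is the modular invariant of a non-constant elliptic curve over $k(t)$ with two independent $k(t)$-rational points.*

**Theorem 2.** *The number of independent points can be raised to $4$ when $j=1728$, and to $6$ when $j=0$.*

**Corollary 1.** *For every $j\in\mathbf Q$, the elliptic curves over $\mathbf Q$ of invariant $j$ and rank $\ge2$ form infinitely many $\mathbf Q$-isomorphism classes.*

**Corollary 2.** *The same holds with rank $\ge4$ when $j=1728$, and with rank $\ge6$ when $j=0$.*

Mestre proves Theorem 2 by two separate constructions. One uses Euler's solution of a quartic equation, and the other a rational curve on a cubic fourfold. Each ends with the numerical evaluation of a height determinant. The account in [4, §5], which also recalls his later example of rank $7$, likewise obtains independence by specialization and computation. Other families appear in [6], [3] and [2, §6].

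What is new here is the proof of Theorem 2, which also gives Theorem 1 for $j=0,1728$. One argument covers both invariants. It uses no parametrization, discriminant formula or height, and its numerical input is ten values of quadratic and cubic polynomials at small integers. For the other values of $j$, the known proof takes a few lines, and we reproduce it in §1.

## 1. Proof of Theorem 1

Let $\zeta\in K$ be a primitive $n$-th root of unity, and let $\sigma$ be the $K$-automorphism $t\mapsto\zeta t$ of $K(t)$. If $E$ is an elliptic curve defined over $k(t^n)$, then $\sigma$ acts on the group $E(K(t))$.

**Lemma.** *If this action is non-trivial and fixes a point of infinite order, then $E$ is not constant, even over $K(t)$.*

Suppose that $\iota:E\to E_0$ is a $K(t)$-isomorphism, with $E_0$ defined over $K$. Every morphism $\mathbf P^1\to E_0$ is constant, so for $R\in E(K(t))$ we have $\iota(R)=\iota(R)^\sigma=\iota^\sigma(R^\sigma)$. Thus $\sigma$ acts as the automorphism $(\iota^\sigma)^{-1}\iota$ of $E$. An automorphism with infinitely many fixed points is the identity, which proves the lemma.

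For $j=0$ or $1728$, Theorem 1 is contained in Theorem 2. Otherwise put
$$F(x)=x^3+a(x+1),\qquad a=\frac{27j}{4(1728-j)},$$
so that $y^2=F(x)$ is an elliptic curve of invariant $j$. The linear equation $t^2\xi+1=t^6(\xi+1)$ has the solution
$$\xi=-\frac{t^4+t^2+1}{t^2(t^2+1)},$$
and it implies $F(t^2\xi)=t^6F(\xi)$. The twist $E:\ F(\xi)\,y^2=F(x)$ is defined over $k(t^2)$ and contains the points
$$P=(\xi,1),\qquad Q=(t^2\xi,t^3).$$

The torsion points of $E$ have the same abscissae as those of $y^2=F(x)$, and these lie in $K$. Hence $P$ and $Q$ have infinite order. The substitution $t\mapsto-t$ fixes $P$ and sends $Q$ to $-Q$. A relation $mP+m'Q=0$ therefore gives $2mP=2m'Q=0$, so $m=m'=0$. By the lemma, $E$ is not constant.

*Remark.* The function $\xi$ is Mestre's. He and Stewart–Top [10] prove independence with differentials. The use of $t\mapsto -t$ is taken from Rubin and Silverberg [7, §3].

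## 2. Proof of Theorem 2

**Theorem 3.** *Let $(n,d)$ be $(4,2)$ or $(3,3)$. Let $f,g\in k[x]$ have degree $d$, with simple roots $a_1,\dots,a_d\in k$ and $b_1,\dots,b_d\in k$ respectively. Assume that:*

*(i) $f(b_i)=u_i^n$ and $g(a_i)=v_i^n$ for all $i$, with $u_i,v_i\in k^*$;*

*(ii) no non-zero $K$-linear combination of $f$ and $g$ is an $n$-th power in $K[x]$.*

*Then the smooth projective curve $C$ over $k(t)$ with affine equation*
$$y^n=f(x)+t^ng(x)$$
*has genus $1$. Its Jacobian $E$ is non-constant and has $2d$ independent $k(t)$-rational points. The invariant of $E$ is $1728$ if $n=4$, and $0$ if $n=3$.*

Put $s=t^n$. By (i), $f$ and $g$ are coprime. So $f+sg$ is irreducible over $K(s)$, and has $d$ distinct roots. For $n=3$, $C$ is a smooth plane cubic. For $n=4$, completing the square in $x$ gives an equation $z^2=Ay^4+B$ with $AB\ne0$. In both cases the genus is $1$. The automorphism $y\mapsto\zeta y$ has order $n$ and fixes the points where $y=0$, which forces the stated invariant.

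The curve $C$ contains the points
$$P_i=(b_i,u_i),\qquad Q_i=(a_i,tv_i)\qquad(1\le i\le d).$$
Let $H$ be the divisor of poles of $x$, which has degree $n$. Let $p_i,q_i\in E(k(t))$ be the classes of $nP_i-H$ and $nQ_i-H$.

**a) The $p_i$ are independent.** The curve $C$, the points $P_i$ and the divisor $H$ are defined over $K(s)$. Since $s=(y^n-f)/g$, the function field of $C$ over $K(s)$ is the field $K(x,y)$ of rational functions in two independent variables.

Suppose that $\sum m_ip_i=0$. Then $\sum m_i(nP_i-H)$ is the divisor on $C$ of some $\varphi\in K(x,y)^*$. This function has no zero or pole on the part of the smooth affine curve where $g\neq0$, so it is a unit of the ring $K(s)[x,y,1/g]$. That ring is obtained from the polynomial ring $K[x,y]$ by inverting $g$ and the polynomials
$$(s-c)\,g=y^n-(f+cg),\qquad c\in K.$$
By unique factorization, $\varphi$ is a constant times a product of integer powers of irreducible factors of the inverted polynomials.

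The factors of $g$ do not involve $y$. By (ii) and Kummer theory, $y^3-(f+cg)$ is irreducible when $n=3$. When $n=4$, the polynomial $y^4-(f+cg)$ is either irreducible or the product of two irreducible polynomials $y^2\pm\ell(x)$. Hence $\varphi$ lies in $K(x,y^3)$ in the first case, and in $K(x,y^2)$ in the second.

In both cases $\varphi$ is invariant under an automorphism $y\mapsto\eta y$ of $C$ with $\eta\ne1$. Its order $nm_i$ at $P_i$ therefore equals its order at $(b_i,\eta u_i)$. This point does not occur in the divisor of $\varphi$, so $m_i=0$.

**b) The $q_i$ are independent.** With $t'=1/t$ and $y'=y/t$, the equation of $C$ becomes $y'^n=g(x)+t'^nf(x)$, and $Q_i$ becomes $(a_i,v_i)$. The hypotheses are symmetric in $f$ and $g$, so a) applies.

**c) The $2d$ points are independent.** The automorphism $\sigma$ fixes each $p_i$. The $n$ conjugates of $Q_i$ under $\sigma$ are the $n$ zeros of $x-a_i$, so their sum is linearly equivalent to $H$. Therefore $T=1+\sigma+\dots+\sigma^{n-1}$ satisfies
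$$Tp_i=np_i,\qquad Tq_i=0.$$
Applying $T$ to a relation $\sum m_ip_i+\sum m_i'q_i=0$ gives $m_i=0$ by a). Then $m_i'=0$ by b).

Finally, $\sigma$ fixes the point $p_1$ of infinite order, and it moves $q_1$, because $Tq_1=0\neq nq_1$. By the lemma, $E$ is not constant. This proves Theorem 3, and it remains to exhibit $f$ and $g$.

### 2.1. The case of invariant $1728$

Take $(n,d)=(4,2)$ and
$$f=\frac{(x+1)(x+16)}{34},\qquad g=\frac{(x-1)(x-16)}{34}.$$
Condition (i) holds because
$$f(1)=g(-1)=1,\qquad f(16)=g(-16)=2^4.$$

For (ii), a fourth power of degree $\le2$ is constant. The polynomial $\lambda f+\mu g$ takes the values $\lambda$ and $16\lambda$ at $1$ and $16$. If it is constant, then $\lambda=0$, and hence $\mu=0$. Theorem 3 gives four independent points.

### 2.2. The case of invariant $0$

Take $(n,d)=(3,3)$ and
$$f=\frac{(x-7)(x^2-144)}{126},\qquad g=\frac{x(x^2-81)}{28}.$$
Condition (i) holds because
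$$f(-9)=f(0)=8,\quad f(9)=-1,\qquad g(7)=-8,\quad g(\pm12)=\pm27.$$

For (ii), since $g$ is not a cube, it suffices to exclude $f+cg=\ell^3$ with $\deg\ell\le1$. The identity $2\ell(0)=\ell(-9)+\ell(9)$ would then read $4\omega_1=2\omega_2-\omega_3$, where the $\omega_i$ are cube roots of unity. Viewed in $\mathbf C$, this contradicts the triangle inequality. Theorem 3 gives six independent points, and Theorem 2 is proved.

*Remark (deduction of the corollaries).* Take $k=\mathbf Q$, and let $E$ be one of the curves above. Silverman's theorem [9, Theorem C] applies to any elliptic curve over $\mathbf Q(t)$ that is not constant over $\overline{\mathbf Q}(t)$. It states that the specialization map $E(\mathbf Q(t))\to E_{t_0}(\mathbf Q)$ is injective for all but finitely many $t_0\in\mathbf Q$. This gives the rank bounds.

To count isomorphism classes, let $w\in\{2,4,6\}$ be the number of geometric automorphisms of $E$. Then $E$ is the twist of a curve over $\mathbf Q$ by a polynomial $D\in\mathbf Z[t]$, taken modulo $w$-th powers. As $E$ is non-constant, $D$ has an irreducible factor $\pi$ of positive degree whose multiplicity $e$ is not divisible by $w$.

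For infinitely many primes $p$, the polynomial $\pi$ has a simple root modulo $p$ that is not a root of $D/\pi^e$. For each such $p$, infinitely many integers $t_0$ satisfy $\operatorname{ord}_pD(t_0)=e$. So even after finitely many $t_0$ are discarded, the values $D(t_0)$ meet infinitely many classes of $\mathbf Q^*/\mathbf Q^{*w}$. Distinct classes give curves that are not $\mathbf Q$-isomorphic.

*Remark (sources of the method).* Step a) is an elementary form of a classical principle: relations among the base points of a pencil come from its reducible members. See the Shioda–Tate formula and the discussion of cubic pencils in [8]. The splitting under $t\mapsto\zeta t$ in step c) is also standard. It is used in [7] for quadratic twists and in [1] for invariant $0$.
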